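\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tmin}{t^*_{\min}}
\newcommand{\tmax}{t^*_{\max}}
\newcommand{\Risk}{\mathcal{R}_{L,\mathrm{P}}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the self-calibration inequality\\ for the pinball loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-calibration inequality of Steinwart and Christmann bounds the distance from a function to the conditional quantile by its excess pinball risk. We give a short proof, with the original assumptions, exponents and constant. The excess risk is bounded below by the integral of a monotone function, and contracting the argument of this function moves the whole integral into the range where the assumption applies. This step replaces the three auxiliary results of the original proof. We then deduce the accompanying variance bound, show that the constant in the self-calibration inequality is attained, and extend the inequality to unbounded responses.
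\end{abstract}

\section{Introduction}

Fix a level $\tau\in(0,1)$, a measurable space $X$, and a distribution $\rP$ on $X\times\R$ with marginal $\rP_X$ and regular conditional probabilities $\rP(\cdot|x)$. Except in Section~\ref{sec:unbounded}, the latter are supported in $[-1,1]$. Quantile regression asks for the set $F^*_{\tau,\rP}(x)$ of $\tau$-quantiles of $\rP(\cdot|x)$. It is usually carried out with the \emph{$\tau$-pinball loss}
\[
L(y,t):=\max\{t-y,0\}-\tau(t-y).
\]
For measurable $f:X\to\R$ we put
\[
\Risk(f):=\int L(y,f(x))\dd\rP(x,y),\qquad \Risk^*:=\inf_f\Risk(f).
\]

Extending their earlier work \cite{SC07}, Steinwart and Christmann \cite[Theorem 2.7]{SC11} proved that
\[
\|\dist(f,F^*_{\tau,\rP})\|_{L_r(\rP_X)}\le c_\rP\,\bigl(\Risk(f)-\Risk^*\bigr)^{1/q}
\]
whenever the conditional distributions put enough mass next to their quantiles. Their assumption allows atoms, vanishing densities and non-unique quantiles. It is also local: it describes $\rP(\cdot|x)$ only up to a distance $\alpha$ from the quantile, where $\alpha$ depends on $x$, while $f(x)$ may lie much farther away. Their proof has three preparatory steps. It computes the excess inner risks and their minimizers, keeping track of the atoms (Proposition 4.1). It estimates a self-calibration function separately below and above $\alpha$ (Lemma 4.3). It compares the resulting piecewise bound with a power function (Lemma 4.2).

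The goal of this paper is to prove the same theorem without these steps. Let $u$ be the largest $\tau$-quantile of a distribution $\rQ$, and put $G(s):=\rQ((-\infty,u+s])-\tau$. This function is non-decreasing, and the assumption gives $G(s)\ge bs^{q-1}$ for $0<s\le\alpha$, where $\alpha\le2$. Predicting $u+d$ instead of $u$, with $0\le d\le2$, then increases the expected loss by
\begin{equation}\label{eq:idea}
\int_0^d G(s)\dd s\ \ge\ \int_0^d G\Bigl(\frac{\alpha s}{2}\Bigr)\dd s\ \ge\ \frac{b\alpha^{q-1}}{q2^{q-1}}\,d^q .
\end{equation}
H\"older's inequality turns \eqref{eq:idea} into the theorem, with exactly the constant of \cite{SC11}.

The ingredients of this argument are familiar. The integral formula for the increase of the loss is a form of Knight's identity \cite{Knight}; see also the mixture representation in \cite{EGJK}. The concluding use of H\"older's inequality is taken from \cite{SC11}. The closest short argument we know is that of Min, Peng and Zou \cite[Lemma S7]{MPZ}, who combine the integral formula with H\"older's inequality. They assume a density that is bounded below all the way from the quantile to the prediction, so that $q=2$ and locality is not an issue. Under a local condition with $q=2$, Madrid Padilla and Chatterjee \cite{PC} obtain a lower bound of Huber type. Finally, shrinking towards the minimizer is a standard way to localize a convex risk; see, for example, \cite[Lemma C.1]{ZKL}. What we add is the observation that the fixed factor $\alpha/2$, inserted under the integral, covers every $q$ and every distance at once and loses nothing in the constant. We have not seen the general theorem proved in this way.

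Section~\ref{sec:main} states the self-calibration inequality and the variance bound, and shows that the former is sharp. Section~\ref{sec:unbounded} removes the boundedness assumptions. The proofs are given in Section~\ref{sec:proofs}; they use no result from the papers cited above.

\section{Main results}\label{sec:main}

We first recall the assumptions of \cite{SC11}. The $\tau$-quantiles of a distribution $\rQ$ on $\R$ form the non-empty interval $[\tmin,\tmax]$, where
\begin{equation}\label{eq:ends}
\begin{aligned}
\tmin&:=\min\{t:\rQ((-\infty,t])\ge\tau\},\\
\tmax&:=\max\{t:\rQ([t,\infty))\ge1-\tau\}.
\end{aligned}
\end{equation}

\begin{definition}[Quantiles of type $q$]\label{def:type}
Let $\rQ$ be supported in $[-1,1]$. For $q\in(1,\infty)$, it has a \emph{$\tau$-quantile of type $q$} if, for some $\alpha_\rQ\in(0,2]$ and $b_\rQ>0$,
\[
\min\bigl\{\rQ((\tmin-s,\tmin)),\ \rQ((\tmax,\tmax+s))\bigr\}\ge b_\rQ s^{q-1},
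\qquad s\in[0,\alpha_\rQ].
\]
It has a \emph{$\tau$-quantile of type $1$} if $\tmin$ and $\tmax$ are atoms of $\rQ$. Then $\alpha_\rQ:=2$ and
\[
b_\rQ:=\begin{cases}
\min\{\rQ(\{\tmin\}),\ \rQ(\{\tmax\})\}, & \tmin<\tmax,\\
\min\{\rQ([\tmin,\infty))-(1-\tau),\ \rQ((-\infty,\tmax])-\tau\}, & \tmin=\tmax.
\end{cases}
\]
In all cases, $\gamma_\rQ:=b_\rQ\alpha_\rQ^{q-1}$.
\end{definition}

\begin{definition}[Quantiles of $p$-average type $q$]\label{def:average}
Let $p\in(0,\infty]$ and $q\in[1,\infty)$. The distribution $\rP$ has a \emph{$\tau$-quantile of $p$-average type $q$} if $\rP_X$-almost every $\rP(\cdot|x)$ has a $\tau$-quantile of type $q$ and the function $\gamma(x):=\gamma_{\rP(\cdot|x)}$ satisfies $\gamma^{-1}\in L_p(\rP_X)$.
\end{definition}

In particular, $\gamma>0$ almost surely. We write $\|\cdot\|_p$ for the (quasi-)norm of $L_p(\rP_X)$, and read $p/(p+1)$ as $1$ if $p=\infty$. For measurable $f:X\to\R$, let
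\[
f^*(x):=\max\bigl\{\tmin(x),\,\min\{f(x),\tmax(x)\}\bigr\}
\]
be the $\tau$-quantile of $\rP(\cdot|x)$ nearest to $f(x)$. Thus $\dist(f,F^*_{\tau,\rP})=|f-f^*|$. The function $f^*$ is measurable, since by \eqref{eq:ends} we have $\tmin(x)\le c$ exactly when $\rP((-\infty,c]|x)\ge\tau$, and $\tmax(x)\ge c$ exactly when $\rP([c,\infty)|x)\ge1-\tau$.

The main result is the following.

\begin{theorem}[{\cite[Theorem 2.7]{SC11}}]\label{thm:main}
Let $p\in(0,\infty]$, $q\in[1,\infty)$ and $r:=pq/(p+1)$. If $\rP$ has a $\tau$-quantile of $p$-average type $q$, then every measurable $f:X\to[-1,1]$ satisfies
\[
\|\dist(f,F^*_{\tau,\rP})\|_r\le 2^{1-1/q}q^{1/q}\,\|\gamma^{-1}\|_p^{1/q}\bigl(\Risk(f)-\Risk^*\bigr)^{1/q}.
\]
\end{theorem}

It yields a variance bound, in which $L\circ f$ stands for $(x,y)\mapsto L(y,f(x))$.

\begin{theorem}[{\cite[Theorem 2.8]{SC11}}]\label{thm:variance}
In the situation of Theorem~\ref{thm:main}, put $\vartheta:=\min\{2/q,\,p/(p+1)\}$. Then
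\[
\mathbb{E}_\rP(L\circ f-L\circ f^*)^2\le 2^{2-\vartheta}q^{\vartheta}\,\|\gamma^{-1}\|_p^{\vartheta}\bigl(\Risk(f)-\Risk^*\bigr)^{\vartheta}.
\]
\end{theorem}

The oracle inequality for support vector machines in \cite[Theorem 3.1]{SC11} is a separate result that takes a variance bound as its hypothesis, and we do not reprove it here.

The contraction in \eqref{eq:idea} may look wasteful. The next example shows that the constant it produces cannot be lowered for any $\tau$, $p$ and $q$.

\begin{example}
Put $g:=\min\{\tau,1-\tau\}$ and $0^0:=1$. Let $\rQ$ be the distribution on $[-1,1]$ with
\[
\rQ((-\infty,z])=\begin{cases}
\tau-g\,(|z|/2)^{q-1}, & -1\le z<0,\\
\tau+g\,(z/2)^{q-1}, & 0\le z<1.
\end{cases}
\]
Its only $\tau$-quantile is $0$. If $q>1$, both $\rQ((-s,0))$ and $\rQ((0,s))$ equal $g(s/2)^{q-1}$ for $s\in[0,1]$, and both are at least $g$ for $s\in(1,2]$. So $\rQ$ has type $q$ with $\alpha_\rQ=2$ and $\gamma_\rQ=g$. For $q=1$ the same values are read off from Definition~\ref{def:type}. Now take $\rP:=\rP_X\otimes\rQ$ and $f\equiv t\in[-1,1]$. By \eqref{eq:knight} below, the zero function minimizes the risk and
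\[
\Risk(f)-\Risk^*=\frac{g\,|t|^q}{q2^{q-1}}.
\]
Hence both sides of the inequality in Theorem~\ref{thm:main} equal $|t|$.
\end{example}

\section{An application to unbounded responses}\label{sec:unbounded}

Boundedness enters \eqref{eq:idea} only through $d\le2$, and a larger distance merely calls for a stronger contraction. As the risks may now be infinite, we work with
\[
\mathcal{E}(f):=\int_X\int_\R\bigl(L(y,f(x))-L(y,f^*(x))\bigr)\dd\rP(y|x)\dd\rP_X(x).
\]
The inner integral is finite because $L$ is Lipschitz, and it is non-negative by \eqref{eq:knight} below.

\begin{theorem}\label{thm:unbounded}
Let $\rP$ satisfy Definition~\ref{def:average}, with the condition on the support omitted from Definition~\ref{def:type}. For measurable $f:X\to\R$ and $d:=|f-f^*|$ we have
\[
\bigl\|d\,\min\{d,2\}^{q-1}\bigr\|_{p/(p+1)}\le q2^{q-1}\,\|\gamma^{-1}\|_p\,\mathcal{E}(f).
\]
\end{theorem}

For $q=2$ and $p=\infty$, this is a Huber-type bound of the kind used in \cite{PC}.

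\section{Proofs}\label{sec:proofs}

The function $z\mapsto L(y,z)$ is piecewise linear and continuous, with slope $\mathbf{1}_{\{y\le z\}}-\tau$ for $z\ne y$. It is therefore $1$-Lipschitz, and Fubini's theorem gives, for every distribution $\rQ$ on $\R$ and all $t,u\in\R$,
\begin{equation}\label{eq:knight}
\int_\R\bigl(L(y,t)-L(y,u)\bigr)\dd\rQ(y)=\int_u^t\bigl(\rQ((-\infty,z])-\tau\bigr)\dd z .
\end{equation}

\begin{lemma}\label{lem:point}
Let $\rQ$ have a $\tau$-quantile of type $q\in[1,\infty)$, let $t\in[-1,1]$, and let $u$ be the $\tau$-quantile of $\rQ$ nearest to $t$. Then
\[
\int_\R\bigl(L(y,t)-L(y,u)\bigr)\dd\rQ(y)\ge\frac{\gamma_\rQ}{q2^{q-1}}\,|t-u|^q .
\]
\end{lemma}

\begin{proof}
The case $t=u$ is trivial. The reflection $(y,t,\tau)\mapsto(-y,-t,1-\tau)$ preserves the loss and the constants of Definition~\ref{def:type}, so we may assume $t>u$. Then $u=\tmax$ and $d:=t-u\le2$. The non-decreasing function $G(s):=\rQ((-\infty,u+s])-\tau$ satisfies
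\begin{equation}\label{eq:growth}
G(s)\ge b_\rQ s^{q-1},\qquad 0<s\le\alpha_\rQ .
\end{equation}
Indeed, if $q>1$, then $G(s)\ge\rQ((u,u+s))$ because $\rQ((-\infty,u])\ge\tau$. If $q=1$, it suffices that $G(0)\ge b_\rQ$. This holds by definition when $\tmin=u$. When $\tmin<u$, the inequality $\rQ((-\infty,\tmin])\ge\tau$ gives $G(0)\ge\rQ(\{u\})\ge b_\rQ$.

For $0<s\le2$, the point $\alpha_\rQ s/2$ is at most $s$ and at most $\alpha_\rQ$. By \eqref{eq:knight}, monotonicity and \eqref{eq:growth}, the integral in the lemma therefore equals
\begin{equation}\label{eq:chain}
\int_0^dG(s)\dd s\ge\int_0^dG\Bigl(\frac{\alpha_\rQ s}{2}\Bigr)\dd s
\ge\gamma_\rQ\int_0^d\Bigl(\frac s2\Bigr)^{q-1}\dd s=\frac{\gamma_\rQ\,d^q}{q2^{q-1}} ,
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d:=|f-f^*|$. Apply Lemma~\ref{lem:point} to $\rQ=\rP(\cdot|x)$ and $t=f(x)$, and integrate over $x$. Since $\Risk^*\le\Risk(f^*)$ by the definition of $\Risk^*$, we get
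\[
\|\gamma d^q\|_1\le q2^{q-1}\bigl(\Risk(f)-\Risk(f^*)\bigr)\le q2^{q-1}\bigl(\Risk(f)-\Risk^*\bigr).
\]
As $\frac{p+1}{p}=\frac1p+1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|d\|_r^q=\|d^q\|_{p/(p+1)}\le\|\gamma^{-1}\|_p\,\|\gamma d^q\|_1 .
\end{equation}
(For $p<\infty$, use the conjugate exponents $p+1$ and $(p+1)/p$ for the functions $\gamma^{-p/(p+1)}$ and $(\gamma d^q)^{p/(p+1)}$. For $p=\infty$, the bound is immediate.) Combine the two displays and take $q$th roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
We have $d:=|f-f^*|\le2$ almost surely, and $q\vartheta=\min\{2,r\}$. The Lipschitz property of $L$ and Jensen's inequality thus yield
\[
\mathbb{E}_\rP(L\circ f-L\circ f^*)^2\le\mathbb{E}_{\rP_X}d^2\le2^{2-q\vartheta}\,\mathbb{E}_{\rP_X}d^{q\vartheta}\le2^{2-q\vartheta}\|d\|_r^{q\vartheta}.
\]
Now insert Theorem~\ref{thm:main} and note that $2^{2-q\vartheta}2^{(q-1)\vartheta}=2^{2-\vartheta}$.
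\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Neither \eqref{eq:knight} nor \eqref{eq:growth} depends on the support of $\rQ$. In \eqref{eq:chain}, replace the factor $\alpha_\rQ/2$ by $\alpha_\rQ/m$, where $m:=\max\{d,2\}$. The lower bound becomes
\[
\frac{\gamma_\rQ\,d^q}{q\,m^{q-1}}=\frac{\gamma_\rQ}{q2^{q-1}}\,d\,\min\{d,2\}^{q-1}.
\]
Integrate over $x$ and apply the inequality in \eqref{eq:holder} with $d\min\{d,2\}^{q-1}$ in place of $d^q$.
\end{proof}

\end{document}
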